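\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ques}{Question}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\rk}{\operatorname{rk}}
\begin{document}
\title{Thirty coprime integers generate a Glasner set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multiplicative semigroup generated by thirty pairwise coprime integers greater than 1 is a Glasner set: every infinite subset of the circle has arbitrarily dense dilates by its elements. For a given density, any sufficiently large finite subset will do. These appear to be the first finitely generated semigroups known to have this property. The proof combines Rudolph's theorem and disjointness with a form of the Subspace Theorem that is polynomial in the dimension.
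\end{abstract}
\maketitle

\begin{defn}
A subset $Y$ of $\T=\R/\Z$ is \emph{$\epsilon$-dense} if every point of $\T$ is at distance less than $\epsilon$ from $Y$. A set $\Sigma$ of positive integers is a \emph{Glasner set} if for every infinite $Y\subset\T$ and every $\epsilon>0$ there is $\sigma\in\Sigma$ such that $\sigma Y$ is $\epsilon$-dense.
\end{defn}

Glasner \cite{Gl} proved that the set of all positive integers has this property. If $\Sigma$ is a semigroup containing two multiplicatively independent integers, Furstenberg's theorem \cite{Fu} says that the \emph{union} of the dilates $\sigma Y$ of an infinite set is dense. The Glasner property asks for a single dilate. Schmieding \cite{Sc} notes that it fails for the semigroup generated by 2 and 6, and that it is open for the one generated by 2 and 3. As far as we know, it has not been established for any finitely generated semigroup.

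Throughout, $a_0,\dots,a_{29}\geq 2$ are pairwise coprime integers, $\Sigma$ is the semigroup with identity that they generate, and $\|x\|$ is the distance from $x$ to $\Z$. We prove the following.

\begin{thm}\label{main}
For every $\epsilon>0$ there is $d$ such that every $Y\subset\T$ with at least $d$ points has an $\epsilon$-dense dilate $\sigma Y$ with $\sigma\in\Sigma$. In particular $\Sigma$ is a Glasner set.
\end{thm}

For instance, the integers with no prime factor above 113 form a Glasner set. Our argument needs many generators, and it does not decide the case of 2 and 3. Theorem \ref{main} extends Furstenberg's theorem for $\Sigma$ from invariant sets to invariant collections of sets.

\begin{cor}\label{hyper}
Let $\mathcal Y$ be a collection of nonempty compact subsets of $\T$ that is closed in the Hausdorff metric and under dilation by $\Sigma$. Then either $\T\in\mathcal Y$, or the members of $\mathcal Y$ are finite sets of bounded size.
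\end{cor}

We build a dense dilate one point at a time, showing at each step that one more point can be moved freely while many others stay fixed. The freedom comes from two classical results, \cite{Ru} and \cite[Part I]{Fu}.

\begin{thm}[Rudolph]\label{rud}
Let $p,q\geq2$ be coprime. A probability measure on $\T$ that is invariant and ergodic for the semigroup generated by $\times p$ and $\times q$ is either Lebesgue measure or has zero entropy for $\times p$.
\end{thm}

\begin{thm}[Furstenberg]\label{disj}
A Bernoulli system, such as $\times p$ with Lebesgue measure, is disjoint from every system of zero entropy. That is, their only joining is the product.
\end{thm}

To use these we average over dilates and pass to a limit. The difficulty is that distinct points may merge in the limit. We control this by Diophantine approximation, for which we need a definition.

Let $S$ be a finite set of places of $\Q$ containing $\infty$, and let $\OS$ be the ring of $S$-integers. The height $h(T)$ of a subspace $T\subset\Q^n$ is the logarithm of the Euclidean length of its primitive integer Pl\"ucker vector.

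\begin{defn}\label{box}
Let $n\geq2$ and $s\geq1$. An \emph{$(n,s)$-box} consists of the following data for each $v\in S$: linear forms $\ell_{v1},\dots,\ell_{vn}$ whose matrix and its inverse have entries in $\{0,\pm1\}$, and real weights $c_{v1},\dots,c_{vn}\in[-ns,ns]$. Its minima $\lambda_1\leq\dots\leq\lambda_n$ are the successive minima of the lattice
$$\Lambda=\{u\in\OS^n: |\ell_{pi}(u)|_p\leq e^{c_{pi}}\text{ for all $i$ and all primes }p\in S\}$$
for the norm $\max_i e^{-c_{\infty i}}|\ell_{\infty i}(u)|$. We call $s$ \emph{$n$-exceptional} if, for some $(n,s)$-box and some $j$, we have $\lambda_{j+1}\geq e^{s/(4n)}\lambda_j$ and the vectors of $\Lambda$ of norm at most $\lambda_j$ span a subspace of height at least $s/2$.
\end{defn}

\begin{thm}\label{sub}
At most $Cn^{13}\log n$ powers of 2 are $n$-exceptional, where $C$ depends only on $S$.
\end{thm}

This is a form of Schmidt's Subspace Theorem \cite{Sch}. The interval result of Evertse and Ferretti \cite[Theorem 1.2]{EF} has a factor $2^{2n}$, which is too large for our purpose; see also \cite{St} for varying weights. We use the auxiliary polynomial of Faltings and W\"ustholz \cite{FW}, and we avoid exterior powers by making it vanish along a product of subspaces. Our use of Theorem \ref{sub} is related to the gcd bound of Bugeaud, Corvaja and Zannier \cite{BCZ}, and to the counting of exceptional scales by Bugeaud and Evertse \cite{BE}.

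Glasner sets were studied by Berend and Peres \cite{BP} and by Alon and Peres \cite{AP}, whose examples include polynomial values and the primes. Results for sets $Y$ of positive entropy or dimension appear in \cite{KS} and \cite{Sc}. Einsiedler and Fish \cite{EFi} classified invariant measures without an entropy assumption for semigroups of polynomial growth, which are never finitely generated. Meiri and Peres \cite{MP} showed that the direct analogue of Furstenberg's theorem fails for tuples of points.

Section 1 recalls the product theorem, and Section 2 proves Theorem \ref{sub}. Section 3 deduces that two distinct points stay apart under most dilations in a suitable region. Section 4 proves Theorem \ref{main}. The last section has the proof of Corollary \ref{hyper}, some remarks and two questions.

\section{The product theorem}

Let $\mathcal H$ be the space of polynomials over $\overline\Q$ in $m$ blocks of $n$ variables that are homogeneous of degree $d_k$ in the $k$th block. A partial derivative of order $f_k$ in the $k$th block has weighted order $\sum_k f_k/d_k$. For $F\in\mathcal H$ and $\tau>0$, let $Z_\tau(F)\subset(\PP^{n-1})^m$ be the common zero set of the derivatives of $F$ of weighted order less than $\tau$. This set does not depend on the linear coordinates used in each block.

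Write $|F|$ for the Euclidean norm of the coefficients of $F$, and $h(Z)$ for the Faltings height of a variety $Z\subset\PP^{n-1}$. We use two standard facts from \cite{BGS}. First, $h(\PP(T))\geq h(T)$ for a rational subspace $T$. Second, there are only finitely many irreducible $Z$ of bounded degree and height that are defined over fields of bounded degree.

The next statement is Faltings' product theorem \cite{Fa} in the explicit form of Evertse \cite[Theorems 1 and 2]{Ev}, with the constants enlarged to a common value.

\begin{thm}[Faltings, Evertse]\label{prod}
Let $m,n\geq2$, $\tau>0$, $0<\gamma\leq1$, $M=m(n-1)$ and $\Omega=(2mM/\gamma)^{4M}$. Suppose that $d_k\geq\Omega d_{k+1}$ for all $k<m$, and let $F\in\mathcal H$ be nonzero with integer coefficients. If $Z$ is an irreducible component of both $Z_\tau(F)$ and $Z_{\tau+\gamma}(F)$, then $Z=Z_1\times\dots\times Z_m$. Each $Z_k$ has degree at most $\Omega$, is defined over a field of degree at most $\Omega$, and satisfies
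$$d_k\,h(Z_k)\leq\Omega\,(d_1+\dots+d_m+\log|F|).$$
\end{thm}

We also need to know that few polynomials vanish to high order on a product.

\begin{lem}\label{count}
Let $Z=Z_1\times\dots\times Z_m$, with $Z_k$ irreducible of dimension at least $j_k$. The dimension of $\{F\in\mathcal H:Z\subset Z_\tau(F)\}$ is at most the number of monomials in $\mathcal H$ with $\sum_k f_k/d_k\geq\tau$, where $f_k$ is the degree in the last $n-j_k-1$ variables of the $k$th block.
\end{lem}

\begin{proof}
Reorder the $k$th block so that its first $j_k+1$ variables are algebraically independent on the cone over $Z_k$. Call these variables $x'$ and the others $x''$. Let $F\neq0$ have $Z\subset Z_\tau(F)$, and let $F_0$ be its part of highest total degree $g$ in $x''$. Then $F_t(x',x'')=t^gF(x',x''/t)$ tends to $F_0$ as $t\to0$.

If $(x',x'')$ lies over $Z$, the derivatives of $F_t$ of weighted order less than $\tau$ vanish at $(x',tx'')$. So those of $F_0$ vanish at $(x',0)$ for a Zariski dense set of $x'$, and hence for all $x'$. Thus every monomial of $F_0$ has $\sum f_k/d_k\geq\tau$. It follows that projection onto the span of such monomials is injective on our space.
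\end{proof}

\section{Proof of Theorem \ref{sub}}

In this section $C$ denotes constants depending only on $S$. Rounding each $e^{c_{pi}}$ down to a power of $p$ does not change $\Lambda$. After this rounding, Minkowski's second theorem gives
\begin{equation}\label{mink}
\frac{e^{-c}}{n!}\leq\lambda_1\cdots\lambda_n\leq e^{-c},\qquad c=\sum_{v,i}c_{vi}.
\end{equation}
The lower bound therefore also holds before rounding. The following is a version of Davenport's lemma \cite[Chapter IV]{Sch}.

\begin{lem}\label{dav}
Let $s$ be $n$-exceptional. There are forms $\ell_{vi}$ as in Definition \ref{box}, weights with $|c_{vi}|\leq Cns$, an index $1\leq j<n$ and independent $u_1,\dots,u_n\in\OS^n$ such that:
\begin{enumerate}
\item the span $T$ of $u_1,\dots,u_j$ has $h(T)\geq s/2$;
\item $|\ell_{vi}(u_b)|_v\leq e^{c_{vi}}$, except that the bound is $e^{c_{\infty i}+s/(4n)}$ when $v=\infty$ and $b>j$;
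\item $\sum_{v,i}c_{vi}\leq-(n-j)s/(4n)+Cn^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a box and an index $j$ that make $s$ exceptional, and round the weights. We have $q\Z^n\subset\Lambda\subset q^{-1}\Z^n$ for an integer $q\leq e^{Cns}$, so $|\log\lambda_b|\leq Cns$. Let $g_1,\dots,g_n\in\Lambda$ be independent vectors realizing the minima, let $V_b$ be the real span of the first $b$, and put $y_i=e^{-c_{\infty i}}\ell_{\infty i}$.

For $b=n,n-1,\dots,2$ in turn, $V_{b-1}$ is cut out of $V_b$ by a linear relation among $y_1,\dots,y_b$. Reorder these forms so that $y_b$ has the largest coefficient. Then $y_1,\dots,y_{b-1}$ are coordinates on $V_{b-1}$, and $|y_b|\leq\sum_{i<b}|y_i|$ there. Consequently the norm on $V_{b-1}$ is at most $2^n\max_{i<b}|y_i|$.

So there is $f_b\in g_b+V_{b-1}$ of norm at most $2^{n+1}\lambda_b$ with $y_i(f_b)=0$ for $i<b$. Subtracting integer multiples of $g_{b-1},\dots,g_1$ from $g_b$, we obtain $u_b\in\Lambda$ of the form $f_b+\sum_{i<b}\theta_{bi}f_i$ with $|\theta_{bi}|\leq1$. Hence
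$$|y_i(u_b)|\leq n2^{n+1}\lambda_{\min(i,b)}.$$
Add $\log(n2^{n+1}\lambda_i)$ to $c_{\infty i}$, and subtract $s/(4n)$ if $i>j$. The gap between $\lambda_j$ and $\lambda_{j+1}$ gives the second assertion, and \eqref{mink} gives the third. The first holds because $u_1,\dots,u_j$ span $V_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Let $m=C_0n^6$, with $C_0$ a large integer depending on $S$. Put $\gamma=1/(10n^2)$ and take $M,\Omega$ from Theorem \ref{prod}. Then $m\log\Omega=O(n^{13}\log n)$. It therefore suffices to rule out $n$-exceptional powers of two $s_1,\dots,s_m$ with $s_1\geq\Omega^3$ and $s_{k+1}\geq\Omega s_k$.

Suppose they exist, and let $\ell^k_{vi},c^k_{vi},j_k,u^k_b,T_k$ be given by Lemma \ref{dav}. Let $D$ be a power of 2, large in terms of all these data. Put
$$d_k=D/s_k,\qquad N=\dim\mathcal H,\qquad \tau_*=\sum_k\frac{n-j_k}{n}\geq\frac mn.$$
Note that $\sum d_k\leq2d_1\leq D/n$ and that $N$ grows polynomially in $D$. The constants $C$ below do not depend on $C_0$.

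\emph{Step 1: many small polynomials.}
For each $v$, the monomials $\prod(\ell^k_{vi})^{e_{ki}}$ in $\mathcal H$ form a $\Z$-basis of its integer polynomials. Give such a monomial the weight $\sum e_{ki}c^k_{vi}$. For a uniformly random monomial, the weight is a sum of $m$ independent terms bounded by $CnD$, and its mean is $w_v=\sum_k\frac{d_k}n\sum_ic^k_{vi}$. Call the monomial heavy if its weight exceeds $w_v+Cn\sqrt m\,D$. By Chebyshev's inequality, for suitable $C$ there are at most $N/4$ heavy monomials, counting all $v$ together.

Requiring that no heavy monomial occur imposes at most $N/4$ linear equations, with integer coefficients bounded by $n^{2d_1}$. By Siegel's lemma there is a nonzero integer solution with coefficients at most $(Nn^{2d_1})^3$, even if we also require up to $N/2$ prescribed coefficients to vanish. Having found some independent solutions, we prescribe equally many coefficients on which they are independent, and so find another. This gives at least $N/2$ independent solutions $F_1,F_2,\dots$ obeying this bound.

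\emph{Step 2: choice of $F$.}
Let $\mathcal Z$ be the set of products $Z_1\times\dots\times Z_m$ in which each $Z_k$ is irreducible, has dimension at least $j_k$, degree at most $\Omega$ and height at most $s_k$, and is defined over a field of degree at most $\Omega$. This set is finite and independent of $D$. Put $\tau_1=\tau_*-m/(5n)>0$.

The sum $\sum f_k/d_k$ in Lemma \ref{count} has mean $\tau_*-m/n$ and variance at most $m$. So for $Z\in\mathcal Z$, the polynomials with $Z\subset Z_{\tau_1}(F)$ form a space of dimension at most $2n^2N/m<N/2$. This space does not contain all the $F_i$. Hence some nonzero combination $F$ of the $F_i$, with coefficients in $\{0,\dots,|\mathcal Z|+1\}$, satisfies
\begin{equation}\label{avoid}
Z\not\subset Z_{\tau_1}(F)\quad\text{for all }Z\in\mathcal Z.
\end{equation}
It has no heavy monomials, and $\log|F|\leq Cd_1\log n$ because $D$ is large.

\emph{Step 3: vanishing.}
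Substitute $\sum_bY_{kb}u^k_b$ for the $k$th block. Let $\xi\in\OS$ be the coefficient of a monomial $\prod Y_{kb}^{f_{kb}}$ in the result, and put $\phi=\sum_kd_k^{-1}\sum_{b>j_k}f_{kb}$. Expanding $F$ in the monomials attached to $v$ and using Lemma \ref{dav}, we get
$$\log|\xi|_p\leq w_p+Cn\sqrt m\,D,\qquad \log|\xi|_\infty\leq w_\infty+Cn\sqrt m\,D+\frac{D\phi}{4n}.$$
The same lemma gives $\sum_vw_v\leq-D\tau_*/(4n)+CD$. If $\xi\neq0$ then $\prod_{v\in S}|\xi|_v\geq1$, and so
$$\phi\geq\tau_*-Cn^2\sqrt m\geq\tau_0:=\tau_*-\frac m{10n},$$
provided $C_0$ is large. Therefore $X=\PP(T_1)\times\dots\times\PP(T_m)$ lies in $Z_{\tau_0}(F)$.

\emph{Step 4: the contradiction.}
We have $\tau_0-M\gamma\geq\tau_1$. Choose a chain $X\subset W_0\subset\dots\subset W_M$, where $W_i$ is an irreducible component of $Z_{\tau_0-i\gamma}(F)$. All have dimension less than $M$, so two consecutive ones coincide. By Theorem \ref{prod} their common value is a product $Z=\prod Z_k$, with
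$$h(Z_k)\leq C\Omega(\log n)s_k/s_1<s_k/2\leq h(\PP(T_k)).$$
Thus the irreducible variety $Z_k$ strictly contains $\PP(T_k)$, and $\dim Z_k\geq j_k$. Hence $Z\in\mathcal Z$ and $Z\subset Z_{\tau_1}(F)$, contrary to \eqref{avoid}.
\end{proof}

\section{Consequences of Section 2}

From now on $C$ and $c$ denote positive constants depending only on $a_0,\dots,a_{29}$. Put $A=a_0\cdots a_{29}$. For a prime $p\mid a_l$ let $\omega_p=-\log|a_l|_p/\log a_l$, so that $\sum_{p\mid a_l}\omega_p=1$. For $r\in\Q$ define
$$\beta_l(r)=\max_{p\mid a_l}\ \omega_p^{-1}\log|r|_p.$$
This measures the power of $a_l$ in the denominator of $r$. We have $\beta_l(r/a_l)=\beta_l(r)+\log a_l$ and $\beta_l(r\pm r')\leq\max(\beta_l(r),\beta_l(r'))$. By the product formula,
\begin{equation}\label{pf}
\sum_{l=0}^{29}\beta_l(r)\geq-\log|r|\qquad\text{for nonzero }r\in\Z[1/A].
\end{equation}

Let $\Pi_i(t)=\{u\in\R^{30}:u_i=0,\ \sum_lu_l=t\}$, and let $P_i(t)$ be its part with nonnegative coordinates. We give $\Pi_i(t)$ the sup metric, and Lebesgue measure in any 28 of the coordinates $u_l$, $l\neq i$.

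\begin{defn}
Fix $i$ and $x,t\in\R$. To each $r\in\Z[a_i/A]$ with $|x-r|\leq e^{-t}/4$ we attach the \emph{trap}
$$\Delta_r=\{u\in\Pi_i(t):u_l\geq\beta_l(r)\text{ for all }l\neq i\}.$$
Its \emph{size} is $t-\sum_{l\neq i}\beta_l(r)$.
\end{defn}

A trap of finite size $s>0$ is a simplex of diameter $s$ and volume $s^{28}/28!$. If $r=0$ the size is infinite and the trap is all of $\Pi_i(t)$. Traps attached to different $r$ are disjoint, by \eqref{pf} applied to the difference. Comparing volumes, at most $C$ traps of size at least $s$ meet a ball of radius $s$.

Volume alone allows about $R^{28}$ traps of size $s$ in a ball of radius $Rs$. At most scales there are far fewer. Here $S$ consists of $\infty$ and the primes dividing $A/a_i$.

\begin{prop}\label{few}
There is an integer $C_1\geq 2$ with the following property. Let $R\geq1$ be an integer and $n=C_1R$. If $s\geq n^2$ is not $n$-exceptional, then at most $CR^{14}$ traps with size in $[s,2s)$ meet any ball of radius $Rs$ in $\Pi_i(t)$.
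\end{prop}

\begin{proof}
Take $i=0$. Multiplying $x$ and all $r$ by integer powers of $a_1,\dots,a_{29}$, and changing $t$ accordingly, translates the picture. So we may assume $|t|\leq C$ and $|\beta_l(r)|\leq CRs$ for $l\geq1$ and all traps being counted.

We show that the points $(\beta_1(r),\beta_2(r))$ meet at most $CR$ squares of the grid of mesh $s$. The same then holds for the pairs $(\beta_3,\beta_4),\dots,(\beta_{27},\beta_{28})$. Traps that share all fourteen squares lie in a ball of radius $Cs$, so there are at most $C$ of them, and the proposition follows.

Fix an integer $K>1+\max_p\omega_p^{-1}$, and suppose more than $K^2n$ squares are met. Choose $r_0,\dots,r_n$ in distinct squares whose indices are congruent modulo $K$. Grouping by columns splits $\{0,\dots,n\}$ into sets $I_1,\dots,I_q$ with two properties. The values of $\beta_1$ on $I_{g+1}$ exceed those on $I_g$ by at least $s$. Within each $I_g$, the values of $\beta_2$ differ by at least $(K-1)s$.

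\emph{Step 1: a subspace of small height.}
Put $c_{\infty\alpha}=-t$ and $c_{p\alpha}=\omega_p\beta_l(r_\alpha)$ for $p\mid a_l$. Then
\begin{equation}\label{surplus}
\sum_{v\in S}c_{v\alpha}\leq-s,\qquad |c_{v\alpha}|\leq CRs.
\end{equation}
Identify $\Q^{n+1}/\Q\mathbf 1$ with $\Q^n$ by the coordinates $X_\alpha-X_0$, where $\mathbf 1=(1,\dots,1)$. Let $\alpha_v$ minimize $c_{v\alpha}$. If $C_1$ is large, the forms $X_\alpha-X_{\alpha_v}$ with weights $c_{v\alpha}$, for $\alpha\neq\alpha_v$, make up an $(n,s)$-box of total weight at most $-ns/2$.

By \eqref{mink}, $\lambda_n\geq e^{s/2}/n>e^{s/4}$. The vector $\mathbf r=(r_\alpha)$ gives a nonzero element of $\Lambda$ of norm at most 1, so $\lambda_1\leq1$. Divide $(0,s/4]$ into $n$ equal intervals. One contains no $\log\lambda_b$, so there is $j$ with
$$\lambda_j\leq e^{s/4},\qquad\lambda_{j+1}>1,\qquad\lambda_{j+1}\geq e^{s/(4n)}\lambda_j.$$
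Let $g_1,\dots,g_j\in\OS^{n+1}$ represent independent vectors realizing the first $j$ minima, and let $T$ be the span of $\mathbf 1,g_1,\dots,g_j$. Then $\mathbf r\in T$. Since $s$ is not exceptional, the primitive integer Pl\"ucker coordinates $\pi_B$ of $T$ satisfy $|\pi_B|\leq(n+1)e^{s/2}\leq e^s$.

For $I\subset\{0,\dots,n\}$ let $\rk I$ be the rank of the forms $X_\alpha|_T$, $\alpha\in I$. Call a set $B$ of size $j+1$ a basis if $\pi_B\neq0$.

\emph{Step 2: each $I_g$ has full rank.}
Otherwise Cramer's rule gives a relation $\sum q_\alpha X_\alpha=0$ on $T$, over a nonempty subset of $I_g$, with integers $0<|q_\alpha|\leq e^s$. Thus $\sum q_\alpha r_\alpha=0$. Multiplication by $q_\alpha$ lowers $\beta_2$ by an amount in $[0,(K-1)s)$. So the terms of this sum have distinct finite values of $\beta_2$, contradicting the ultrametric inequality.

\emph{Step 3: comparing bases.}
The maximal minors of the matrix with rows $\mathbf 1,g_1,\dots,g_j$ are $\rho\pi_B$, for some nonzero $\rho\in\OS$. At the place $v$, subtract multiples of $\mathbf 1$ from the $g_b$ so that their $\alpha_v$th entries vanish, and expand the minor along its first row. For a basis $B$ we have $|\pi_B|_v\geq e^{-s}$, and $\log (j+1)!\leq s$. Therefore
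$$\log|\rho|_v\leq\sum_{\alpha\in B}c_{v\alpha}+CRs,$$
with an extra term $js/4$ when $v=\infty$. Use a basis $B'$ at the primes dividing $a_1$ and a basis $B$ at the other places. Summing over $S$ and applying \eqref{surplus} gives
\begin{equation}\label{bases}
\sum_{\alpha\in B}\beta_1(r_\alpha)-\sum_{\alpha\in B'}\beta_1(r_\alpha)+\tfrac34(j+1)s\leq C_2Rs,
\end{equation}
where $C_2$ does not depend on $C_1$.

Choose $B$ greedily in decreasing order of $\beta_1$, and $B'$ greedily in increasing order. The difference of the two sums in \eqref{bases} is then
$$\int_\R\Big(\rk\{\alpha:\beta_1(r_\alpha)\leq z\}+\rk\{\alpha:\beta_1(r_\alpha)>z\}-(j+1)\Big)\,dz.$$
The integrand is the dimension of the intersection of the spans of two sets of forms, so it is nonnegative. Put $J_g=I_1\cup\dots\cup I_g$. On the gap between $I_g$ and $I_{g+1}$, which has length at least $s$, the integrand is at least $\rk J_g+\rk I_{g+1}-\rk J_{g+1}$. By Step 2 these numbers sum to $n-j$. So \eqref{bases} gives $\frac34n\leq C_2R$, which is false if $C_1>2C_2$.
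\end{proof}

The exponent in Theorem \ref{sub} is small enough that we can sum over all scales. In the rest of this section $s$ runs through $1,2,4,\dots$.

\begin{cor}\label{sum}
There are $\eta(s)\geq0$ with $\sum_s\eta(s)<\infty$ such that, for all $i$, $x$ and $t\geq s$, the number of traps with size in $[s,2s)$ that meet $P_i(t)$ is at most
$$C(t/s)^{14}+\eta(s)(t/s)^{28}.$$
\end{cor}

\begin{proof}
We may fix $i$. Let $R(s)\geq1$ be the largest power of 2 such that the hypothesis of Proposition \ref{few} holds for all powers of two $R$ with $2\leq R\leq R(s)$. Its conclusion always holds for $R=1$. If $R(s)=R$, the hypothesis fails for $2R$. By Theorem \ref{sub} this happens for at most $CR^{13}\log(2R)$ values of $s$. Hence $\sum_sR(s)^{-14}<\infty$.

Let $R$ be the largest power of 2 not exceeding $\min(R(s),t/s)$. Cover $P_i(t)$ by $C(t/(Rs))^{28}$ balls of radius $Rs$. The number of traps is at most $C(t/s)^{28}R^{-14}$, so we can take $\eta(s)=CR(s)^{-14}$.
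\end{proof}

By a \emph{cube} we mean a subset of some $\Pi_i(1)$ obtained by restricting 28 of the coordinates $u_l$, $l\neq i$, to closed intervals of the same positive length, and on which all 29 of them are positive.

\begin{lem}\label{free}
For every $\delta>0$ there are $H\geq 1$ and a finite set $\mathcal Q$ of cubes with the following property. If $t\geq1$ and $\|x\|\geq e^{-t}$, there are $i$ and a cube $Q\subset\Pi_i(1)$ in $\mathcal Q$ such that the traps of size at least $H$ cover a proportion at most $\delta$ of $tQ$.
\end{lem}

\begin{proof}
Let $K_i=\{u\in\Pi_i(t):u_l\geq t/30\text{ for all }l\neq i\}$. Suppose that every $K_i$ lies in a single trap $\Delta_{r_i}$. Then $\beta_l(r_i)\leq t/30$ for all $l$, and $\beta_i(r_i)\leq0$. By \eqref{pf} the $r_i$ are all equal. Their common value is then an integer, which contradicts $\|x\|\geq e^{-t}$. So we may assume that no single trap contains $K_0$.

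Let $\theta>0$ be small, let $H$ be a power of 2, and put $\eta_H=\sum_{s\geq H}\eta(s)$. We find a set $E\subset P_0(t)$, on which $u_1,\dots,u_{29}$ are positive, given by restricting 28 coordinates to intervals of length at least $\theta t$. The traps of size at least $H$ will cover a proportion of $E$ at most
\begin{equation}\label{prop}
C\theta^4+C\theta^{-10}\eta_H.
\end{equation}

If no trap of size at least $\theta^{1/3}t$ meets $K_0$, take $E\subset K_0$ with sides $ct$. By Corollary \ref{sum} the volume covered is at most $C(\theta^{14/3}+\eta_H)t^{28}$, which suffices.

Otherwise let $\Delta_r$ be such a trap. It does not contain $K_0$, so $K_0$ contains a boundary point $u^*$ of $\Delta_r$. After relabeling, $u^*_1=\beta_1(r)$ and $u^*_{29}-\beta_{29}(r)\geq\theta^{1/3}t/28$. Put $\rho=\theta^{1/3}t/2000$, and define $E$ by
$$u_1^*-\theta t\leq u_1<u_1^*,\qquad u_l^*+\rho\leq u_l\leq u_l^*+2\rho\quad(2\leq l\leq28).$$
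This is a thin layer just outside $\Delta_r$, of volume $c\theta^{10}t^{28}$. For small $\theta$ its coordinates are positive, and $u_l\geq\beta_l(r)+\theta t$ on $E$ for $2\leq l\leq29$.

Suppose $u\in E\cap\Delta_{r'}$, so that $r'\neq r$. For each $l\geq2$, increasing $u_1$ and decreasing $u_l$ by $\theta t$ gives a point of $\Delta_r$, which cannot lie in $\Delta_{r'}$. Hence $\beta_l(r')\leq u_l<\beta_l(r')+\theta t$. So each trap meets $E$ in volume at most $(\theta t)^{28}$. At most $C$ traps of size at least $t$ meet $E$. By Corollary \ref{sum}, the volume covered is at most
$$C(\theta t)^{28}+\sum_{H\leq s\leq t}\min(2s,\theta t)^{28}\Big(C(t/s)^{14}+\eta(s)(t/s)^{28}\Big)\leq C(\theta^{14}+\eta_H)t^{28}.$$
This proves \eqref{prop}.

Let $\mathcal Q$ consist of the cubes in the grids of mesh $\theta/4$, for all $i$ and all choices of 28 coordinates. For one such grid, the sets $tQ$ contained in $E$ fill at least $2^{-28}$ of $E$. So one of them is covered in proportion at most $2^{28}$ times \eqref{prop}. Choose $\theta$ small, and then $H$ large.
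\end{proof}

Given $H$, and $u\in\Pi_i(t)$ with $u_l\geq H$ for all $l\neq i$, define
$$\sigma(u)=\prod_{l\neq i}a_l^{\lfloor(u_l-H)/\log a_l\rfloor}\in\Sigma.$$
The next statement is all that Section 4 uses.

\begin{prop}\label{apart}
For every $\delta>0$ there are $H,\kappa,t_0>0$ and a finite set $\mathcal Q$ of cubes with the following property. If $t\geq t_0$ and $\|x\|\geq e^{-t}$, then for some $Q\in\mathcal Q$ we have $\|\sigma(u)x\|\geq\kappa$ for all but a proportion $\delta$ of the points $u\in tQ$.
\end{prop}

\begin{proof}
Take $H$ and $\mathcal Q$ from Lemma \ref{free}. Choose $t_0\geq1$ so that $\sigma$ is defined on all the sets $tQ$ for $t\geq t_0$, and put $\kappa=e^{-29H}/(4A)$. Suppose $|\sigma(u)x-b|<\kappa$ with $b\in\Z$, and put $r=b/\sigma(u)$. Since $\sigma(u)\geq e^{t-29H}/A$, we have $|x-r|\leq e^{-t}/4$. Also $\beta_l(r)\leq u_l-H$ for $l\neq i$. So $u$ lies in a trap of size at least $H$, and Lemma \ref{free} applies.
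\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{defn}
A \emph{family} $\F$ is a set of finite tuples of points of $\T$ that meets each $\T^d$ in a closed set and is preserved by the following operations: permuting or deleting entries, adding a constant to all entries, and multiplying all entries by an element of $\Sigma$. It is \emph{large} if it contains tuples with arbitrarily many distinct entries. Its \emph{derived family} is
$$\F'=\{\mathbf x:(\mathbf x,y)\in\F\text{ for every }y\in\T\}.$$
\end{defn}

Translations and dilations of $\T$ are onto, so $\F'$ is a family. It is contained in $\F$. Theorem \ref{main} will follow from the next proposition.

\begin{prop}\label{derive}
If $\F$ is large and, for some $\epsilon>0$, contains no $\epsilon$-dense tuple, then $\F'$ is large.
\end{prop}

We first construct the measure to which Theorems \ref{rud} and \ref{disj} will be applied.

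\begin{lem}\label{meas}
Let $\F$ be large and $d\geq2$. There is a probability measure $\nu$ on the tuples $(x_1,\dots,x_d,y,y')\in\F$, invariant and ergodic for the semigroup generated by two of the $a_l$, such that $y'-y$ is uniformly distributed and $x_1,\dots,x_d$ are distinct with positive probability.
\end{lem}

\begin{proof}
Apply Proposition \ref{apart} with $\delta=d^{-2}$. By Ramsey's theorem there is $K$ such that every coloring of the pairs from $\{1,\dots,K\}$ by $\mathcal Q$ has a monochromatic set of size $d$. Taking the closest pair in a long tuple of distinct points, we find arbitrarily large $L$ and tuples $(x_1,\dots,x_K,y,y')\in\F$ with
$$y'-y=e^{-L}\bmod 1,\qquad\|x_\alpha-x_{\alpha'}\|\geq e^{-L}\quad(\alpha\neq\alpha').$$

Fix $W\geq1$. For $t\in[L,L+W]$, color $\{\alpha,\alpha'\}$ by a cube that Proposition \ref{apart} provides for $x_\alpha-x_{\alpha'}$. We obtain a cube $Q$ and a set $J$ of size $d$ such that the points $\sigma(u)x_\alpha$, $\alpha\in J$, are $\kappa$-separated for at least half of the $u\in tQ$.

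Now choose $t$ uniformly in $[L,L+W]$, and then $u$ uniformly in $tQ$. By averaging, there is one pair $(Q,J)$ for which the separation holds with probability at least
$$c_0=\Big(2|\mathcal Q|\binom Kd\Big)^{-1}.$$
Let $\nu_{L,W}$ be the law of $\sigma(u)\cdot((x_\alpha)_{\alpha\in J},y,y')$. Let $L\to\infty$ along a subsequence on which $Q$ is constant and $\nu_{L,W}$ converges to some $\nu_W$. Then let $W\to\infty$ in the same way, and call the limit $\nu$. It is supported on $\F$, and it gives mass at least $c_0$ to the closed set where the first $d$ entries are $\kappa$-separated.

Say $Q\subset\Pi_i(1)$, and let $l\neq i$. Adding $\log a_l$ to $u_l$ multiplies $\sigma(u)$ by $a_l$. It changes the law of $u$ by $O_Q(1/W+1/L)$ in total variation. So $\nu$ is invariant under $a_l$.

Next we have $\log\sigma(u)=t-29H-\zeta(u)$, where
$$\zeta(u)=\sum_{l\neq i}\Big\{\frac{u_l-H}{\log a_l}\Big\}\log a_l$$
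and braces denote fractional parts. For a nonzero integer vector $(m_l)_{l\neq i}$, the form $\sum m_lu_l/\log a_l$ is not constant on $\Pi_i(1)$, because the ratios $\log a_l/\log a_{l'}$ are irrational. By Weyl's criterion, the fractional parts become independent and uniform for $u\in tQ$ as $t\to\infty$. Hence, under $\nu_W$, the difference $y'-y$ has the law of $be^U\bmod1$. Here $U$ is uniform on $[0,W]$, and $b\geq e^{-29H}/A$ is independent of $U$. For an integer $k\neq0$, integration by parts gives
$$\frac1W\int_0^W\exp(2\pi ikbe^U)\,dU=O\Big(\frac1{Wb}\Big).$$
So $y'-y$ is uniformly distributed under $\nu$.

Finally, decompose $\nu$ into ergodic components for two of the $a_l$ with $l\neq i$. Lebesgue measure is ergodic, so $y'-y$ is uniform under almost every component. A set of components of positive measure gives positive mass to tuples with distinct $x_\alpha$. We replace $\nu$ by one of these.
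\end{proof}

\begin{proof}[Proof of Proposition \ref{derive}]
Let $m$ be large. Take $\nu$ from Lemma \ref{meas} with $d=m^2$, and let $p$ be one of its two generators. Call two of the $d+2$ coordinates equivalent if the law of their difference has zero entropy for $\times p$. This is an equivalence relation, because joinings and factors of zero entropy systems have zero entropy. By Theorem \ref{rud}, the difference of two inequivalent coordinates is uniformly distributed. Among the $x_\alpha$ there are either $m$ pairwise inequivalent coordinates or $m$ equivalent ones. Call them $x_1,\dots,x_m$.

Suppose they are pairwise inequivalent. Then $S_k=\frac1m\sum_{\alpha\leq m}e^{2\pi ikx_\alpha}$ satisfies $\int|S_k|^2d\nu=1/m$ for all $k\neq0$. Fix a smooth function $f$ of integral 1 supported within distance less than $\epsilon$ of 0. No tuple of $\F$ is $\epsilon$-dense, so some translate of $f$ vanishes at all the $x_\alpha$. Expanding it in a Fourier series gives $\sum_{k\neq0}|\hat f(k)||S_k|\geq1$ on $\F$. Integrating, we get $\sum_k|\hat f(k)|\geq\sqrt m$, which is false for large $m$.

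So $x_1,\dots,x_m$ are equivalent, and the law $\mu$ of $(0,x_2-x_1,\dots,x_m-x_1)$ has zero entropy. The coordinates $y$ and $y'$ are not equivalent to each other. So one of them, say $y$, is not equivalent to $x_1$, and $y-x_1$ is uniform. By Theorem \ref{disj}, the law of
$$(0,\,x_2-x_1,\dots,x_m-x_1,\,y-x_1)$$
is the product of $\mu$ and Lebesgue measure. This law is supported on $\F$, so the support of $\mu$ lies in $\F'$. That support contains a tuple of $m$ distinct points. As $m$ can be arbitrarily large, $\F'$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\F$ be the set of tuples that have no $\epsilon$-dense dilate by an element of $\Sigma$. Being $\epsilon$-dense is an open condition, so $\F$ is a family. If the theorem fails then $\F$ is large. By Proposition \ref{derive}, so are all its successive derived families. Since the $j$th one is nonempty, $\F$ contains all of $\T^j$. For $j>1/\epsilon$ this includes an $\epsilon$-dense tuple, which is a contradiction.
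\end{proof}

\section{Concluding remarks}

\begin{proof}[Proof of Corollary \ref{hyper}]
If the members of $\mathcal Y$ do not have bounded size, then by Theorem \ref{main} it has an $\epsilon$-dense member for every $\epsilon>0$. These converge to $\T$ as $\epsilon\to0$.
\end{proof}

In the language of \cite{KS}, it follows that an invariant random compact for $\Sigma$ that is infinite with positive probability has $\T$ in its support.

Theorem \ref{main} also applies to subsets of $\frac1q\Z/\Z$. Any $d$ residues modulo $q$ can be made $\epsilon q$-dense by a multiplier from $\Sigma$, where $d$ is independent of $q$. No lower bound on the size of the image of $\Sigma$ modulo $q$ is needed.

\begin{rem}
The number of generators cannot replace coprimality. Suppose all the generators of a finitely generated semigroup are divisible by a prime $p$. There is an integer $C$ such that every element $\sigma$ exactly divisible by $p^v$ is at most $p^{Cv}$. Let $Y=\{p^{-(C+3)^j}:j\geq1\}$. Then every $\sigma Y$ has at most one point outside $[0,1/8]$, so the semigroup is not a Glasner set.
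\end{rem}

\begin{rem}
The number thirty arises as follows. Proposition \ref{few} saves one factor of $R$ for each pair of coordinates, and Corollary \ref{sum} needs fourteen such factors to beat the exponent 13. One more generator is spent on fixing $t$, and one on the choice of $i$ in Lemma \ref{free}. The proof gives no value for $d$, since Theorem \ref{sub} bounds the number of exceptional scales without locating them.
\end{rem}

\begin{ques}
What is the least $k$ such that any $k$ pairwise coprime integers greater than 1 generate a Glasner set? Theorem \ref{main} and the first remark give $2\leq k\leq30$.
\end{ques}

\begin{ques}
Can $d$ in Theorem \ref{main} be taken polynomial in $1/\epsilon$, as it can for the sets of multipliers in \cite{AP}?
\end{ques}

\end{document}
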